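\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{^{\uparrow}}

\title{Independent Spanning Trees from Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with minimum cut $c$ may contain only $c/2$ edge-disjoint spanning
trees. The Edge Conjecture of Itai and Rodeh says that this factor of two
disappears if we ask only that the tree paths from each vertex to a fixed root
be edge-disjoint. The conjecture is known for $c\le4$. We prove it, with no
bound on $c$, for every graph that can be split down to single vertices by
repeated two-way divisions along minimum cuts. More generally, a graph of
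carving width $w$ has $4c-3w$ such trees. We also obtain $c$ trees when the
minimum cuts divide the graph into multiples of cycles, complete graphs and
$3$-connected cubic graphs. The main tool joins solutions on the two sides of a
cut without losing a tree, using vertex potentials in a noncommutative ordered
group. The conjecture for arbitrary graphs is not settled here.
\end{abstract}

\section{Introduction}

Karger's near-linear time minimum cut algorithm~\cite{Karger} rests on what he
calls a ``semi-duality'' between cuts and undirected spanning trees. A graph
with minimum cut $c$ has at most $c$ edge-disjoint spanning trees, and by the
theorem of Nash-Williams and Tutte~\cite{NW,Tutte} it has at least
$\lfloor c/2\rfloor$. The gap is real, since a large $c$-regular graph does not
have enough edges for more than $c/2$ trees.

An exact duality must therefore let the trees share edges. Itai and
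Rodeh~\cite{IR} proposed one, in which two trees may share an edge provided that
no vertex uses it twice on its way to the root. In this paper we prove their
conjecture for graphs that are built up from their minimum cuts, and prove it
approximately for graphs built up from near-minimum cuts. These graphs are
regular or nearly so, which is the case where disjoint packing does worst.

\subsection{The Problem}

Our graphs are finite, connected and undirected. They have no loops but may have
parallel edges, so integer weights are allowed. We write $c$ for the number of
edges in a minimum cut. One vertex $r$ is the \emph{root}.

Spanning trees $T_1,\ldots,T_t$ are \emph{edge-independent} if, for every vertex
$v$, the $t$ tree paths from $v$ to $r$ are pairwise edge-disjoint. Some vertex
is separated from $r$ by $c$ edges, so $t\le c$. The \emph{Edge Conjecture}
states that $t=c$ is possible for every graph and every root.

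The trees we construct have a stronger property.

\begin{definition}
Spanning trees $T_1,\ldots,T_t$ are \emph{linking} if every list of $t$ vertices,
with repetitions allowed, can be ordered as $v_1,\ldots,v_t$ so that the paths
from $v_i$ to $r$ in $T_i$ are pairwise edge-disjoint.
\end{definition}

Edge-disjoint trees are linking. Linking trees are edge-independent, as we see
by listing one vertex $t$ times.

\subsection{Applications}

Independent trees were introduced for reliable communication~\cite{IR}. If the
root sends a message down $t$ edge-independent trees, every vertex receives it
despite any $t-1$ edge failures. With $t=c$ the broadcast tolerates as many
failures as the network itself does. The same trees record $c$ edge-disjoint
paths from every vertex to the root, using only $c$ parent pointers per vertex.

\subsection{Past Work}

Itai and Rodeh~\cite{IR} proved the conjecture for $c=2$. For $c=3$ see Schlipf
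and Schmidt~\cite{SS}, who also describe the earlier work on that case. Hoyer
and Thomas~\cite{HT} proved it for $c=4$. The analogous statement for
vertex-disjoint paths was proved for connectivity $3$ by Cheriyan and
Maheshwari~\cite{CM} and Zehavi and Itai~\cite{ZI}, and for connectivity $4$ by
Curran, Lee and Yu~\cite{CLY}. These arguments use decompositions designed for
one small value of the connectivity.

For directed graphs, Edmonds' theorem~\cite{Edmonds} gives an exact duality.
Applied to an undirected graph, it produces $c$ trees that use each edge at most
once in each direction. They need not be independent, because two paths from one
vertex can traverse an edge in opposite directions. Huck~\cite{Huck} constructed
independent trees in acyclic digraphs of any connectivity. His theorem is the
closest precedent for our joining step, which must also cope with two parts of a
graph that each route paths through the other.

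\subsection{Our Results}

A \emph{decomposition} of $G$ is a tree whose leaves are the vertices of $G$ and
whose internal nodes have degree at least $3$. Each edge of this tree divides
the leaves in two, and so displays a cut of $G$. A \emph{carving} is a
decomposition in which every internal node has degree $3$. Its \emph{width} is
the largest value of a displayed cut, and the \emph{carving width} of $G$ is the
smallest width of a carving~\cite{ST}.

\begin{theorem}\label{thm:main}
Let $G$ have minimum cut $c$ and carving width $w$. For every root, $G$ has a
linking family of at least $4c-3w$ spanning trees.
\end{theorem}

Thus a graph that can be carved along cuts of value at most $(1+\epsilon)c$ has
$(1-3\epsilon)c$ edge-independent trees. This exceeds the bound of Nash-Williams
and Tutte whenever $\epsilon<1/6$, and for $\epsilon=0$ it is exact.

\begin{corollary}\label{cor:exact}
The Edge Conjecture holds for every graph whose carving width equals its minimum
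cut.
\end{corollary}

These graphs are easy to generate. For even $c$, start with two vertices joined
by $c$ edges. Repeatedly split a vertex in two, give each new vertex any $c/2$ of
the old edges, and join the new vertices by $c/2$ parallel edges. Essentially the
same structure appears in the ``cycle cut instances'' of the traveling salesman
problem~\cite{JKW}.

We can also allow larger nodes. The \emph{piece} of a decomposition at an
internal node $z$ is obtained from $G$ by contracting the vertices in each branch
at $z$ to a single vertex and deleting loops. A \emph{multiple} of a simple graph
is obtained by replacing every edge with the same number of parallel edges.

\begin{theorem}\label{thm:pieces}
Suppose $G$ has a decomposition in which every displayed cut is minimum and every
piece is a multiple of a cycle, a complete graph, or a $3$-connected cubic graph.
Then for every root, $G$ has $c$ linking spanning trees.
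\end{theorem}

The pieces may be of different kinds, and their edges may be matched across the
cuts in any way. This class includes simple graphs and odd values of $c$.

Our results fall short of the full conjecture. They do not cover a general graph
whose only small cuts surround single vertices. They are also existence
theorems: the construction is finite, but we claim no polynomial time bound.

\subsection{Our Methods}

Suppose that $A$, $B$ and $A\cup B$ are each bounded by a minimum cut, with $A$
and $B$ disjoint, and that we have found $c$ trees inside each of $A$ and $B$.
Half of the trees of $A$ leave by edges that enter $B$, and we must decide which
tree of $B$ continues each of them. They enter at different vertices, so the
independence of the trees of $B$ does not keep the continuations apart. The
induction needs a stronger hypothesis.

Our hypothesis is geometric. Each point of the graph gets one coordinate per
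tree, and a step along tree $i$ must lower coordinate $i$ by more than it lowers
any other. Over the reals this is a familiar idea. It extends the numbering used
for two trees~\cite{IR} and resembles Schnyder's three orders~\cite{Schnyder},
and the regions involved are the sectors of tropical convexity~\cite{DS}. Given
such coordinates, the right continuations come from an assignment problem, which
we solve in Section~\ref{sec:drawings} by Kuhn's Hungarian method~\cite{Kuhn}.

To restore the hypothesis we would like to shrink $A$ almost to a point as seen
from $B$. But the other trees run from $B$ into $A$, so we also want $B$ to be
tiny as seen from $A$. No choice of two real scale factors does both. In
Section~\ref{sec:joining} we take the coordinates from a noncommutative ordered
group, where passing from one set to the other changes the scale by conjugation.
The groups are classical (see~\cite{Neumann}); we do not know of an earlier use
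of them in this problem.

Section~\ref{sec:minimum} deduces Corollary~\ref{cor:exact}.
Section~\ref{sec:near} reduces near-minimum cuts to exact ones by finding a
regular subgraph of a bipartite graph. Section~\ref{sec:pieces} treats larger
pieces.

\section{Trees and Drawings}\label{sec:drawings}

\subsection{Ordered Groups}

An \emph{ordered group} is a group with a total order such that $a<b$ implies
$xay<xby$ for all $x$ and $y$. Inequalities can then be multiplied: if $a\le b$
and $a'<b'$, then $aa'<bb'$. A direct product of finitely many ordered groups is
ordered lexicographically, with the first factor most significant.

We need one more construction, the wreath product with $\Z$. Given an ordered
group $\Gamma$, let $\Lambda$ be the group of sequences
$(\lambda_\ell)_{\ell\in\Z}$ in $\Gamma$ with finitely many entries different
from $1$. We call $\ell$ the \emph{level}, and compare two sequences at the
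highest level where they differ. This makes $\Lambda$ an ordered group. Let
$\lambda\up$ be $\lambda$ with every entry moved up one level. The shift
$S(\lambda)=\lambda\up$ is an automorphism that preserves the order.

Let $W$ consist of the symbols $\lambda g^n$, for $\lambda\in\Lambda$ and
$n\in\Z$, multiplied by the rule
\[
(\lambda g^n)(\mu g^m)=\lambda\,S^n(\mu)\,g^{n+m}.
\]
This is a semidirect product, and $g\lambda=\lambda\up g$. We order $W$ first by
the exponent of $g$ and then by $\lambda$.

\begin{lemma}
$W$ is an ordered group.
\end{lemma}
\begin{proof}
Multiplying on either side by $\mu g^m$ adds $m$ to every exponent. Among
elements with a common exponent $n$, it sends $\lambda$ to $\lambda S^n(\mu)$ or
to $\mu S^m(\lambda)$. Both maps are strictly increasing.
\end{proof}

\subsection{Networks}

\begin{definition}
A \emph{$t$-network} has a finite set of \emph{sites} and $t\ge2$ \emph{colors}.
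For each color $i$, one site is the \emph{$i$-exit}, and every other site has a
site designated as its \emph{$i$-parent}. Moving from a site to its $i$-parent is
an \emph{$i$-step}.
\end{definition}

\begin{definition}
Give each site $u$ coordinates $x_1(u),\ldots,x_t(u)$ in an ordered group. The
\emph{$j$-drop} from $u$ to $v$ is $x_j(u)x_j(v)^{-1}$. The coordinates form a
\emph{drawing} if, on every $i$-step, the $i$-drop is strictly greater than the
$j$-drop for all $j\ne i$. A network is \emph{drawable} if it has a drawing in
some ordered group.
\end{definition}

Renaming the colors of a network does not affect whether it is drawable.

\begin{lemma}\label{lem:paths}
In a drawing, if $v$ is reached from $u$ by one or more $i$-steps, then the
$i$-drop from $u$ to $v$ is strictly greater than all the other drops. The
$i$-steps from any site form a path that ends at the $i$-exit.
\end{lemma}
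\begin{proof}
The $j$-drop along a walk is the product of the $j$-drops of its steps, so the
first statement follows by multiplying inequalities. All drops from a site to
itself equal $1$. Since $t\ge2$, the $i$-steps therefore contain no cycle.
\end{proof}

\subsection{Assigning Colors}

The Hungarian method does not use commutativity. We give the proof, since the
order of the factors matters.

\begin{lemma}\label{lem:assign}
Suppose we have equally many items and colors, and an element $b_j(v)$ of an
ordered group for each item $v$ and color $j$. Then there are group elements
$p_j$ and a perfect matching of items to colors such that, whenever $v$ is
matched to $i$,
\[
p_i\,b_i(v)^{-1}\ \ge\ p_j\,b_j(v)^{-1}\qquad\text{for every color } j.
\]
\end{lemma}
\begin{proof}
Call $p_jb_j(v)^{-1}$ the \emph{value} of $j$ to $v$, and call a color of largest
value a \emph{favorite} of $v$. We maintain a matching in which every matched
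item has a favorite color. Initially the matching is empty and every $p_j=1$.

Take an unmatched item. Let $I$ and $J$ be the sets of items and colors that can
be reached from it by going from an item to any of its favorites and from a color
to the item matched to it. If $J$ contains an unmatched color, we enlarge the
matching along an alternating path.

Otherwise some color lies outside $J$, because some color is unmatched. For
$v\in I$, let $\alpha(v)$ and $\beta(v)$ be the largest values to $v$ of colors
inside and outside $J$. Then $\beta(v)<\alpha(v)$, so
\[
\delta=\max_{v\in I}\ \beta(v)\alpha(v)^{-1}<1 .
\]
Replace $p_j$ by $\delta p_j$ for each $j\in J$. This lowers the values of the
colors in $J$ and preserves their relative order. For $v\in I$ we have
$\delta\alpha(v)\ge\beta(v)$, with equality for at least one $v$. Hence the items
of $I$ keep all their favorites, and one of them gains a favorite outside $J$. A
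matched item outside $I$ is matched to a color outside $J$, which remains a
favorite. So the matching is still valid and $J$ has grown. After finitely many
such changes we can enlarge the matching.
\end{proof}

\begin{corollary}\label{cor:link}
In a drawable $t$-network, any list of $t$ sites can be ordered as
$v_1,\ldots,v_t$ so that the paths of $i$-steps from $v_i$, with their first
sites removed, are pairwise disjoint.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:assign} with $b_j=x_j$, and let $v_i$ be the entry matched
to $i$. Suppose $u$ is reached from $v_i$ by at least one $i$-step. Multiplying
the inequalities of Lemmas~\ref{lem:assign} and~\ref{lem:paths} gives
$p_ix_i(u)^{-1}>p_jx_j(u)^{-1}$ for all $j\ne i$. For a given $u$, at most one
color $i$ satisfies this.
\end{proof}

\section{Joining Networks}\label{sec:joining}

We now show that drawable networks can be substituted for the sites of another
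drawable network. The reader may keep in mind an outer network with two sites and
two colors, which is all that Theorem~\ref{thm:main} needs.

Let $O$ be a $q$-network, whose colors we call \emph{classes}. Partition
$\{1,\ldots,t\}$ into sets $K_1,\ldots,K_q$, some of which may be empty. Suppose
we are given the following.
\begin{itemize}
\item For each site $h$ of $O$, there is a $t$-network $N_h$. These networks have
  disjoint sets of sites.
\item The colors of $N_h$ are partitioned into \emph{bundles}
  $B_{h,1},\ldots,B_{h,q}$, with $|B_{h,a}|=|K_a|$.
\item If $h$ has $a$-parent $h'$, then each color in $B_{h,a}$ has a
  \emph{target}, which is a site of $N_{h'}$. No site is used as a target twice.
\end{itemize}
A \emph{naming} identifies each bundle $B_{h,a}$ with $K_a$ by a bijection. It
defines a \emph{joined} $t$-network on the union of the $N_h$, as follows. All
existing parents are kept. Let $i\in K_a$. If $h$ is the $a$-exit of $O$, the
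$i$-exit of $N_h$ becomes the $i$-exit of the joined network. For every other
$h$, the $i$-exit of $N_h$ takes the target of its color as its $i$-parent.

\begin{theorem}\label{thm:join}
If $O$ and all the $N_h$ are drawable, then some naming makes the joined network
drawable.
\end{theorem}

\begin{proof}
Let $y$ be a drawing of $O$ in an ordered group $\Delta$. By taking a product, we
may assume that all the $N_h$ have drawings $x$ in one ordered group $\Gamma_0$.
Put $\Gamma=\Gamma_0\times\Z$, and let $\varepsilon>1$ generate the second factor.
Form $\Lambda$ and $W$ from $\Gamma$, and identify $\Gamma$ with level $0$ of
$\Lambda$. Let $\Lambda_+$ be the subgroup of sequences that equal $1$ at all
negative levels.

We first choose the naming, together with offsets $\mu_j(h)\in\Lambda_+$. Each
class $a$ is treated separately. Let $d_a(h)$ be the number of $a$-steps from $h$
to the $a$-exit of $O$, and take the sites $h$ in increasing order of $d_a(h)$. At
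the $a$-exit, name the bundle $B_{h,a}$ arbitrarily and put $\mu_j(h)=1$ for
$j\in K_a$.

Now let $h$ have $a$-parent $h'$. The bundle $B_{h',a}$ has already been named, so
\[
b_j(v)=x_j(v)\,\mu_j(h')\in\Lambda_+
\]
is defined for all $j\in K_a$ and all sites $v$ of $N_{h'}$. Apply
Lemma~\ref{lem:assign} in the group $\Lambda_+$, with the targets of $B_{h,a}$ as
items and $K_a$ as colors. If a target is matched to $i$, give the name $i$ to the
member of $B_{h,a}$ that has this target. With the elements $p_j$ from the lemma,
put
\[
\mu_j(h)=p_j\up\qquad(j\in K_a).
\]
These choices involve only class $a$, so there is no circularity between classes.

Next we break ties. If the site $v$ is the target of a color that has been named
$i$, put $\hat x_i(v)=\varepsilon^{-1}x_i(v)$. In all other cases put
$\hat x_j(v)=x_j(v)$. Since no site is a target twice, at most one coordinate of
each site is changed.

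We draw the joined network in $\Delta\times W$. For a site $u$ of $N_h$ and a
color $j\in K_a$, let
\[
X_j(u)=\bigl(\,y_a(h),\ \ \hat x_j(u)\,\mu_j(h)\,g^{d_a(h)}\bigr).
\]
There are two kinds of steps to check.

Consider an $i$-step from $u$ to $v$ inside one network $N_h$. Everything that
depends on $h$ cancels, and the $j$-drop is
$\bigl(1,\ \hat x_j(u)\hat x_j(v)^{-1}\bigr)$. Its second component is the old
$j$-drop times a power of $\varepsilon$. The old $i$-drop was strictly the largest
in $\Gamma_0$, and $\Gamma_0$ is the more significant factor of $\Gamma$. So the
new $i$-drop is strictly the largest.

Now consider an $i$-step from an exit $u$ of $N_h$ to its target $v$ in $N_{h'}$,
where $i\in K_a$. For a color in $K_{a'}$, the first component of the drop is
$y_{a'}(h)y_{a'}(h')^{-1}$. Since $h'$ is the $a$-parent of $h$, this is strictly
largest for $a'=a$. It remains to compare the second components for colors
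$j\in K_a$. Write $\hat b_j(v)=\hat x_j(v)\mu_j(h')$. As $d_a(h)=d_a(h')+1$, the
second component of the $j$-drop is
\begin{equation}\label{eq:drop}
\hat x_j(u)\;p_j\up\,g\;\hat b_j(v)^{-1}
=\hat x_j(u)\,\bigl(p_j\,\hat b_j(v)^{-1}\bigr)\up g .
\end{equation}
The target $v$ was matched to $i$. So for every other $j\in K_a$,
\[
p_i\,\hat b_i(v)^{-1}=p_i\,b_i(v)^{-1}\varepsilon
>p_i\,b_i(v)^{-1}\ge p_j\,b_j(v)^{-1}=p_j\,\hat b_j(v)^{-1}.
\]
Both ends of this inequality lie in $\Lambda_+$. After the shift, it is therefore
decided at some level $\ell\ge1$. The factors $\hat x_j(u)$ in~\eqref{eq:drop} lie
at level $0$ and cannot affect it. Hence the $i$-drop is again strictly the
largest.
\end{proof}

\section{Graphs Carved by Minimum Cuts}\label{sec:minimum}

We return to a graph $G=(V,E)$ with root $r$, and fix $t\ge2$. A
\emph{half-edge} is a pair $(v,e)$ with $v\ne r$ an end of the edge $e$. It
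\emph{leaves} a set $X\subseteq V-r$ if $v\in X$ and the other end of $e$ is not
in $X$. A \emph{selection} is a set of half-edges containing exactly $t$ at each
vertex other than $r$. The selected half-edges at $v$ will point to its $t$
parents.

Fix a selection, and suppose exactly $t$ selected half-edges leave $X$. Color the
selected half-edges at the vertices of $X$ with $1,\ldots,t$, so that each color
occurs once at each vertex and once among those leaving $X$. Such a coloring
defines a network $N(X)$. Its sites are the vertices of $X$ and all half-edges at
these vertices. Let $(v,e)$ be the half-edge of color $i$ at $v$. It is the
$i$-parent of $v$ and of every other half-edge at $v$. If it leaves $X$, it is the
$i$-exit. Otherwise its own $i$-parent is the other half of $e$.

\begin{definition}
A set $X\subseteq V-r$ is \emph{solved} if exactly $t$ selected half-edges leave
it and some coloring as above makes $N(X)$ drawable.
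\end{definition}

\begin{lemma}\label{lem:single}
Every single vertex $v\ne r$ is solved.
\end{lemma}
\begin{proof}
Color its selected half-edges in any order and use the additive group $\Z$. Place
the half-edge of color $i$ at $-\mathbf e_i$, where $\mathbf e_i$ is the $i$th
unit vector, and place all other sites at $0$. The vector of drops on an $i$-step
is then $\mathbf e_i$, or $\mathbf e_i-\mathbf e_j$ for some $j\ne i$.
\end{proof}

\begin{lemma}\label{lem:two}
If $A$ and $B$ are disjoint solved sets and exactly $t$ selected half-edges leave
$A\cup B$, then $A\cup B$ is solved.
\end{lemma}
\begin{proof}
Of the selected half-edges leaving $A\cup B$, say $t_1$ start in $A$ and $t_2$
start in $B$. Since $t_1+t_2=t$, exactly $t_2$ selected half-edges lead from $A$
to $B$, and exactly $t_1$ lead from $B$ to $A$.

Let $O$ be the $2$-network with sites $A$ and $B$ in which $A$ is the $1$-exit and
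the $1$-parent of $B$, while $B$ is the $2$-exit and the $2$-parent of $A$. It is
drawn in $\Z$ by $y(A)=(0,1)$ and $y(B)=(1,0)$. Take $|K_1|=t_1$ and $|K_2|=t_2$.
The first bundle of $N(A)$ consists of the colors whose exits leave $A\cup B$, and
the second of those whose exits lead to $B$. The first bundle of $N(B)$ consists
of the colors whose exits lead to $A$, and the second of the rest. When an exit
lies on an edge between $A$ and $B$, the target of its color is the other half of
that edge. These targets are distinct.

Every naming gives a coloring for $A\cup B$ of the required kind, and the joined
network is $N(A\cup B)$. Theorem~\ref{thm:join} completes the proof.
\end{proof}

\begin{lemma}\label{lem:trees}
If $V-r$ is solved, then $G$ has $t$ linking spanning trees.
\end{lemma}
\begin{proof}
Let $T_i$ consist of the edges that have a half of color $i$. By
Lemma~\ref{lem:paths}, following color $i$ from any vertex leads to $r$. There are
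$|V|-1$ half-edges of color $i$, so $T_i$ is a spanning tree. If the path from $v$
to $r$ in $T_i$ uses an edge $e$, then the $i$-steps from the site $v$ visit every
half-edge of $e$. Thus two tree paths with a common edge, in either direction,
give network paths with a common site other than their first sites. Now apply
Corollary~\ref{cor:link}. Any occurrences of $r$ in the list can first be replaced
by other vertices, since their paths are empty.
\end{proof}

We root every decomposition at the leaf $r$. For a node $z\ne r$, let $X_z$ be the
set of leaves in the subtree of $z$. The child of $r$ has $X_z=V-r$.

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The case $c=1$ is trivial. Otherwise take a carving of width $c$. Every displayed
cut has exactly $c$ edges, so in particular $G$ is $c$-regular. Put $t=c$ and
select every half-edge. Working up from the leaves, Lemmas~\ref{lem:single}
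and~\ref{lem:two} show that every $X_z$ is solved. Apply Lemma~\ref{lem:trees}.
\end{proof}

\section{Near-Minimum Cuts}\label{sec:near}

Now take a carving of width $w\ge c$, and put
\[
h=c-w/2,\qquad t=4h-w=4c-3w .
\]
If $t\le1$, one spanning tree proves Theorem~\ref{thm:main}. If $t\le c/2$, the
$\lfloor c/2\rfloor$ disjoint trees of~\cite{NW,Tutte} prove it. So we assume
$t\ge2$ and $t>c/2$, which gives
\[
0<h\le t\le 2h\le c .
\]
The argument of the previous section then proves Theorem~\ref{thm:main}, once we
have the following lemma.

\begin{lemma}\label{lem:select}
There is a selection such that exactly $t$ selected half-edges leave every $X_z$.
\end{lemma}

\subsection{A Bipartite Graph}

The \emph{apex} of an edge of $G$ is the least common ancestor of its ends in the
rooted carving. Form a bipartite graph with $V-r$ on the left, and with $r$ and
the internal nodes on the right. Each side has $|V|-1$ members. For each half-edge
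$(v,e)$, join $v$ to the apex of $e$.

It is enough to find a $t$-regular spanning subgraph of this graph. Such a
subgraph selects $t|X_z|$ half-edges at the vertices of $X_z$. Those that do not
leave $X_z$ are exactly those whose apex is one of the $|X_z|-1$ internal nodes in
the subtree of $z$. There are $t(|X_z|-1)$ of these, so exactly $t$ leave.

To find the subgraph, give each of its possible edges capacity $1$, feed each left
vertex from a source with capacity $t$, and drain each right vertex to a sink with
capacity $t$. By the max-flow min-cut theorem, it suffices to prove the following.

\begin{lemma}\label{lem:hall}
Let $L$ be a set on the left and $Z$ a set on the right. At least $t(|L|-|Z|)$
half-edges at vertices of $L$ have their apex outside $Z$.
\end{lemma}

\subsection{Counting Half-Edges}

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
Any two of the three branches at an internal node are joined by at least $h$
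edges. Indeed, twice the number of these edges is the sum of their two cut values
minus the cut value of the third branch, which is at least $2c-w$.

For a node $z\ne r$, we define the following quantities.
\begin{itemize}
\item $s(z)$ is $|L\cap X_z|$ minus the number of nodes of $Z$ in the subtree
  of~$z$.
\item $\pi(z)$ is the number of half-edges at $L$ whose apex is in the subtree of
  $z$ but not in $Z$.
\item $o(z)$ and $\nu(z)$ are the numbers of edges leaving $X_z$ from vertices in
  $L$ and from vertices not in $L$. Thus $c\le o(z)+\nu(z)\le w$.
\item $\sigma(z)=\pi(z)-t\,(s(z)-1)$.
\end{itemize}
We prove by induction from the leaves that
\begin{align}
\sigma(z)&\ge\min\{\nu(z),\,h\},\label{eq:a}\\
\sigma(z)&\ge\min\{t,\,2h-o(z)\}.\label{eq:b}
\end{align}
A leaf in $L$ has $\sigma=\nu=0$ and $o\ge c\ge2h$. A leaf outside $L$ has
$\sigma=t\ge h$. So both bounds hold at the leaves.

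Let $z$ have children $A$ and $B$. We use subscripts for their quantities and no
subscript for those of $z$. Note that by~\eqref{eq:a}, a child $A$ with
$\sigma_A<h$ has $\sigma_A\ge\nu_A$.

Suppose first that $z\in Z$. Then $\sigma=\sigma_A+\sigma_B$ and
$\nu\le\nu_A+\nu_B$, which gives~\eqref{eq:a}. For~\eqref{eq:b} we show that
$\sigma+o\ge2h$. This is clear if $\sigma_A$ and $\sigma_B$ are both at least $h$.
If both are less than $h$, then $\sigma\ge\nu$, so $\sigma+o\ge c\ge2h$. In the
remaining case, say $\sigma_A\ge h>\sigma_B$. At least $h$ edges leave $X_z$ from
$X_B$, and at most $\nu_B\le\sigma_B$ of them start outside $L$. So
$o\ge h-\sigma_B$, and $\sigma+o\ge\sigma_A+h\ge2h$.

Now suppose that $z\notin Z$. Among the edges between $X_A$ and $X_B$, let $m_A$
count those whose end in $X_A$ belongs to $L$, and define $m_B$ likewise. Then
\[
\sigma=\sigma_A+\sigma_B+m_A+m_B-t,\qquad o=o_A+o_B-m_A-m_B .
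\]
If $\sigma_A$ and $\sigma_B$ are both less than $t$, then~\eqref{eq:b} for the
children gives
\[
\sigma+o=(\sigma_A+o_A)+(\sigma_B+o_B)-t\ \ge\ 4h-t=w .
\]
Hence $\sigma\ge w-o$, which is at least $\nu$ and at least $2h-o$. This proves
both bounds.

Otherwise, say $\sigma_B\ge t$, so that $\sigma\ge\sigma_A+m_A+m_B$. Either
$\sigma_A\ge h$, or else $\sigma_A\ge\nu_A$ and we use $m_A\ge h-\nu_A$. In both
cases $\sigma\ge h$, proving~\eqref{eq:a}. Also, either $\sigma_A\ge t$, in which
case $\sigma\ge t$, or else $\sigma+o\ge\sigma_A+o_A\ge2h$. This
proves~\eqref{eq:b} and completes the induction.

Finally, take $z$ to be the child of $r$. If $r\in Z$, the lemma asserts that
$\pi\ge t(s-1)$, that is, $\sigma\ge0$. This follows from~\eqref{eq:a}. If
$r\notin Z$, it asserts that $\pi+o\ge ts$, that is, $\sigma+o\ge t$. This follows
from~\eqref{eq:b}, since $2h\ge t$.
\end{proof}

This proves Lemma~\ref{lem:select}, and with it Theorem~\ref{thm:main}.

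\section{Larger Pieces}\label{sec:pieces}

So far the outer network has had only two sites. Any piece that can be drawn will
serve equally well.

\begin{definition}
A simple $q$-regular graph $H$, with $q\ge2$, is \emph{usable} if for each vertex
$\rho$ there is a drawable $q$-network on $V(H)-\rho$ whose steps follow edges of
$H$ and whose $q$ exits are the $q$ neighbors of $\rho$.
\end{definition}

\begin{lemma}\label{lem:usable}
Suppose $G$ has a decomposition in which every displayed cut is minimum and every
piece is a multiple of a usable graph. Then for every root, $G$ has $c$ linking
spanning trees.
\end{lemma}
\begin{proof}
We may assume $c\ge2$. Put $t=c$ and select every half-edge. We show by induction
that every $X_z$ is solved, starting from Lemma~\ref{lem:single}.

Let the piece at an internal node $z$ be a multiple of a usable $q$-regular graph
$H$, so that each edge of $H$ stands for $c/q$ edges of $G$. Let $\rho$ be the
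vertex of $H$ that contains $r$. The other vertices of $H$ are the children of
$z$. Let $O$ be the network on them given by the definition. For this proof,
regard $\rho$ as the $a$-parent of the $a$-exit.

In a drawing, a site cannot have the same parent in two classes. The exits of $O$
are also distinct. Hence the $q$ parents of a child $h$ are exactly its $q$
neighbors in $H$. Let $B_{h,a}$ consist of the $c/q$ colors of $N(X_h)$ whose exits
lead to the $a$-parent of $h$. Unless this parent is $\rho$, the target of each
such color is the other half of its exit edge. The targets are distinct, so
Theorem~\ref{thm:join} shows that $X_z$ is solved. Lemma~\ref{lem:trees} now gives
the trees.
\end{proof}

For cubic graphs we use nonseparating ear decompositions, due to Mondshein and to
Cheriyan and Maheshwari. We list only the ears that add vertices.

\begin{theorem}[\cite{CM,Schmidt}]\label{thm:ears}
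Let $\rho s$ and $\rho u$ be distinct edges of a $3$-connected simple graph $H$.
There are a cycle $P_0$ containing $\rho s$ and paths $P_1,\ldots,P_m$, together
covering all vertices, with the following properties.
\begin{enumerate}
\item Each $P_i$ with $i\ge1$ joins two distinct vertices of
  $P_0\cup\cdots\cup P_{i-1}$. It has at least one inner vertex, and all its inner
  vertices are new.
\item The only inner vertex of $P_m$ is $u$, and $P_m$ does not contain the edge
  $\rho u$.
\item For $i<m$, every vertex that first appears in $P_i$ has a neighbor that
  first appears later.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:examples}
Cycles, complete graphs on at least three vertices, and $3$-connected cubic graphs
are usable.
\end{lemma}
\begin{proof}
All three drawings are in the additive group of real numbers.

Removing $\rho$ from a cycle leaves a path. Place its $j$th vertex at $(j,-j)$. Let
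color $1$ step backward along the path and color $2$ step forward. The drops are
$(1,-1)$ and $(-1,1)$.

In a complete graph, number the vertices other than $\rho$ from $1$ to $q$. Make
vertex $i$ the $i$-exit and the $i$-parent of all the others, and place it at
$-\mathbf e_i$. An $i$-step from vertex $j$ has drops $\mathbf e_i-\mathbf e_j$.

In a cubic graph, let $\rho$ have neighbors $s$, $s'$ and $u$, and apply
Theorem~\ref{thm:ears}. Since $u$ is not on $P_0$, the graph $P_0-\rho$ is a path
from $s$ to $s'$. No later path contains $\rho$, because none contains $\rho u$.
Assign distinct numbers $f(v)\in(0,1)$ to the vertices other than $\rho$, so that
$f$ increases along $P_0-\rho$ and is monotone along each later $P_i$. We can do
this one path at a time, since the two ends of $P_i$ have different numbers. Let
$\beta(v)$ be the index of the first $P_i$ that contains $v$, and place $v$ at
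\[
\bigl(f(v),\ -f(v),\ -\beta(v)\bigr).
\]
The exits of colors $1$, $2$ and $3$ are $s$, $s'$ and $u$. The $1$-parent and the
$2$-parent of $v$ are its neighbors along $P_{\beta(v)}$ with the smaller and the
larger value of $f$. Its $3$-parent is a neighbor with larger $\beta$.

On a step of color $1$ or $2$, the drop in that color is positive and neither of
the other drops is. On a step of color $3$, the third drop is at least $1$ and the
other two are less than $1$.
\end{proof}

Lemmas~\ref{lem:usable} and~\ref{lem:examples} prove Theorem~\ref{thm:pieces}.

\section{Conclusion}

For graphs carved by their minimum cuts, the number of edge-independent spanning
trees equals the minimum cut, and the equality degrades only linearly when the
cuts are near-minimum. The joining step itself loses no trees, however often it
is applied. Several questions remain.
\begin{itemize}
\item Extend Theorem~\ref{thm:join} so that two classes can step to the same
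  neighbor. This is what our method would need in order to handle general pieces
  with unequal edge multiplicities.
\item Determine which regular graphs are usable. Each new family enlarges
  Theorem~\ref{thm:pieces} through Lemma~\ref{lem:usable}.
\item Find the trees in polynomial time. Each join solves assignment problems of
  size at most $c$, but it also adds a wreath product, and we have not bounded the
  cost of comparing the resulting group elements.
\end{itemize}

\end{document}
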